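\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ucal}{\mathcal U}

\title{The McCuaig--Ota conjecture with at most three components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set $W$ of a 3-connected graph $G$ is contractible if $G[W]$ is connected and $G-W$ is 2-connected. McCuaig and Ota conjectured in 1994 that every sufficiently large 3-connected graph has a contractible set of exactly $k$ vertices. We prove two relaxations of this conjecture, with no restriction on $k$ or on the degrees. First, every sufficiently large 3-connected graph $G$ has a set $W$ of exactly $k$ vertices such that $G-W$ is 2-connected and $G[W]$ has at most three components. This strengthens a theorem of Kriesell, in which the number of components is unrestricted. Second, for every $m\le |V(G)|-3$, at least half of the integers $1,\ldots,m$ are orders of contractible sets of $G$. Both results rest on an inequality between the lengths of two non-separating ear decompositions of a contractible 2-connected subgraph. The conjecture itself remains open.
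\end{abstract}

\section{Introduction}\label{sec:introduction}

A set $W$ of vertices in a 3-connected graph $G$ is \emph{contractible} if $G[W]$ is connected and $G-W$ is 2-connected. Contracting such a set to one vertex leaves a 3-connected graph. By a theorem of Tutte~\cite{Tutte}, a contractible set of two vertices exists unless $G=K_4$. McCuaig and Ota~\cite{McCuaigOta} conjectured that, for every $k$, all sufficiently large 3-connected graphs have a contractible set of exactly $k$ vertices. They proved the case $k=3$. Kriesell~\cite{Kriesell2000} proved the case $k=4$, and Vlasova~\cite{Vlasova} the case $k=5$. For $k\ge6$ the conjecture is open. Karol~\cite{Karol} confirmed it for graphs whose minimum degree is at least about $2k/3$.

Two results apply to every $k$ and to all large 3-connected graphs. Karpov~\cite{Karpov} relaxed the order: for $k\ge5$ there is a contractible set $W$ with $k\le |W|\le 2k-4$. This guarantees about $\log_2 m$ different orders up to $m$. Kriesell~\cite{Kriesell2001} kept the order and dropped connectedness: there is a set $W$ of exactly $k$ vertices such that $G-W$ is 2-connected. His theorem allows $G[W]$ to have $k$ components, while the conjecture asks for one. This leaves two questions. Can the number of components be bounded independently of $k$? Does a positive proportion of all orders occur?

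We answer both questions affirmatively: three components suffice, and at least half of all orders occur. We do not prove the conjecture itself.

Our approach shares with the work of Tao~\cite{Tao} a focus on contractible 2-connected subgraphs. Following Thomassen and Toft~\cite{ThomassenToft}, Tao makes an extremal choice of a non-separating cycle, after which the rest of the graph is one block with trees attached. Contractible subgraphs are then found among the paths and the stars of these trees. To count orders, we delete a non-separating ear from a smallest contractible 2-connected subgraph above a given order, and obtain a tree of small blocks. A path of blocks and a star of branches each provide two parts that can be shortened independently, and the pigeonhole principle applies to these two parts.

\subsection*{Notation and main results}

Graphs are finite and simple, and $G$ always denotes a 3-connected graph. We identify a vertex set with the subgraph it induces. The \emph{order} of $X$ is its number of vertices, written $|X|$. A \emph{neighbour} of $X$ is a vertex outside $X$ adjacent to a vertex of $X$, and $N(X)$ is the set of these vertices. We write $G/X$ for the simple graph obtained by contracting a connected set $X$. A graph is \emph{nonseparable} if it is 2-connected or is $K_2$. A \emph{$j$-fan} from a vertex $v$ to a set $S\not\ni v$ consists of $j$ paths from $v$ to $S$ that share only $v$ and meet $S$ only in their ends.

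\begin{definition}\label{def:objects}
Let $X$ be a nonempty set of vertices of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is \emph{admissible} if $X$ is connected and $G-X$ is nonseparable.
\item A \emph{chain from $a$ to $X$} is a sequence $\{a\}=W_1\subsetneq\cdots\subsetneq W_s=X$ of admissible sets. Its \emph{size} is $s$.
\item $X$ is a \emph{string} if it is admissible and its blocks can be listed as $D_1,\ldots,D_q$ so that two of them intersect only when they are consecutive.
\end{enumerate}
\end{definition}

A single vertex is a string. An admissible set is contractible exactly when it omits at least three vertices of $G$. Our main results are the following.

\begin{theorem}\label{thm:main}
For every positive integer $k$ there is an integer $f(k)$ with the following property. Every 3-connected graph $G$ with at least $f(k)$ vertices has a set $W$ of exactly $k$ vertices such that $G-W$ is 2-connected and $G[W]$ has at most three components. Each of these components is contractible.
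\end{theorem}

\begin{theorem}\label{thm:half}
Let $G$ be 3-connected and let $1\le m\le |G|-3$. Then at least $m/2$ of the integers $1,\ldots,m$ are orders of contractible sets of $G$.
\end{theorem}

The difficulty is that a contractible set cannot always be enlarged by a few vertices. In a wheel, the hub lies in no contractible set other than itself. On the other hand, a subpath of the rim can be lengthened one vertex at a time. We show that this compensation is general: if one chain to a 2-connected admissible set adds $r$ vertices at once, then a suitable second chain gains $r-1$ members from the same vertices.

The proofs proceed as follows. Lemma~\ref{lem:two} constructs these two chains. Lemma~\ref{lem:half} combines them with the tree of blocks to show that every string realizes half of all orders, which gives Theorem~\ref{thm:half}. Consequently, two sets that contain paths on $d$ vertices can together supply exactly $d$ vertices. A maximal chain that jumps from order $k-d$ to an order above $k$ adds such a path. It remains to find three jumps in parts of $G$ that do not interfere. We find them along a large wheel minor, or among many components with a common neighbourhood.

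\section{Preliminaries}\label{sec:preliminaries}

We use two standard facts. The second follows by taking a 2-fan from each vertex of $T$ to $H$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item The union of two nonseparable graphs with at least two common vertices is nonseparable. So is the union of a nonseparable graph and a path with distinct ends in it.
\item If $H$ is a nonseparable subgraph of a nonseparable graph $M$, and $T$ is a union of components of $M-V(H)$, then $M[V(H)\cup T]$ is nonseparable.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Let $H$ be a nonseparable subgraph of $G$, and let $X$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every component of $G-V(H)$ is admissible. If $W_1,\ldots,W_j$ are admissible sets in distinct components of $G-V(H)$, then $G-(W_1\cup\cdots\cup W_j)$ is nonseparable.
\item A nonempty connected intersection of admissible subsets of $X$ is admissible.
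\item If $X'\subseteq X$ is nonempty and connected, and every component of $X-X'$ has only one neighbour in $X'$, then $X'$ is admissible.
\item If $W\subseteq X$ is admissible and $T$ is a union of components of $X-W$, then $X-T$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (i) is (F2) with $M=G$. For the second, let $K_i$ be the component containing $W_i$. By (F2) with $M=G-W_i$, the set $V(H)\cup(K_i-W_i)$ is nonseparable. So is the union of $V(H)$ with all remaining components, and (F1) applies.

For (ii), the complements of the given sets all contain $G-X$, so their union is nonseparable. For (iii), let $T$ be a component of $X-X'$ with neighbour $x\in X'$. By (F2) with $M=G-x$, adding $T$ to $G-X$ gives a nonseparable graph. Take the union over all $T$. For (iv), the set $X-T$ is connected, and (F2) applies to $G-X$ in $M=G-W$.
\end{proof}

By (iii), every connected union of blocks of an admissible set is admissible. In particular, every path in an admissible set $X$ lies in a string contained in $X$: take the blocks of $X$ that contain an edge of the path, or the path itself if it has one vertex.

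The next lemma is the extremal choice on which the paper is based. Arguments of this kind are used in~\cite{ThomassenToft}, and in the construction of non-separating ear decompositions~\cite{CheriyanMaheshwari,Schmidt}.

\begin{lemma}\label{lem:ear}
Let $C$ be admissible and let $u\notin C$. Let $W$ be maximal among the admissible subsets of $C$ for which $u$ has a neighbour in $C-W$. Then $N(W)\cap C$ is an induced path $p_1\cdots p_r$, and the following hold with $p_0=u$ and $F=C-W-\{p_1,\ldots,p_r\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The only neighbour of $u$ in $C-W$ is $p_1$. For $1\le j<r$, the only neighbours of $p_j$ outside $W$ are $p_{j-1}$ and $p_{j+1}$.
\item $N(F)\cap C\subseteq\{p_r\}$, and $C-F$ is admissible. If $F=\varnothing$, then $p_r$ has a neighbour outside $C$ other than $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=G-C$. Obtain $M$ from $G-W$ by identifying all vertices of $H-u$ to one vertex $z$ and deleting the edge $uz$. Since $G-W-u$ is connected, $M$ contains a $u$--$z$ path $Q$. Adding the interior of $Q$ to $H$ gives a 2-connected subgraph of $G$. The component of its complement that contains $W$ is admissible and omits a neighbour of $u$ in $C$. By maximality this component is $W$. Hence every $u$--$z$ path of $M$ contains the nonempty set $N(W)\cap C$.

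List this set as $p_1,\ldots,p_r$ in the order of $Q$, and put $p_{r+1}=z$. No $u$--$z$ path avoids any of $p_1,\ldots,p_r$. Thus only consecutive vertices among $p_0,\ldots,p_{r+1}$ can be adjacent in $M$, and every component of $M-\{p_0,\ldots,p_{r+1}\}$ has its neighbours in some pair $\{p_j,p_{j+1}\}$. Such a component has no neighbour in $W$, so 3-connectivity forces $j=r$. In particular $p_jp_{j+1}$ is an edge for $0\le j<r$. The set $C-F$ is admissible by Lemma~\ref{lem:basic}(iii), and the other assertions follow from this description of $M$.
\end{proof}

The following consequence is well known; compare~\cite{CheriyanMaheshwari,Kriesell2000}.

\begin{corollary}\label{cor:step}
Let $W$ be a maximal proper admissible subset of an admissible set $C$. Then $C-W$ is an induced path, each of its vertices has a neighbour in $W$, and no vertex outside $C$ has two neighbours on it. If $|C-W|\ge2$, then every vertex of $C-W$ has exactly two neighbours outside $W$.
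\end{corollary}
\begin{proof}
Since $G-W$ is connected, $C-W$ has a neighbour $u\notin C$. Lemma~\ref{lem:ear} applies to every such $u$, and $F=\varnothing$ by maximality. If $r\ge2$ and $p_r$ had two neighbours outside $C$, then $C-p_r$ would contradict maximality.
\end{proof}

The next two results provide the configurations used for Theorem~\ref{thm:main}.

\begin{theorem}[Oporowski--Oxley--Thomas~\cite{OOT}]\label{thm:oot}
For every $n\ge3$, every sufficiently large 3-connected graph contains a wheel with $n$ spokes as a minor, or a subdivision of $K_{3,n}$ as a subgraph.
\end{theorem}

\begin{lemma}\label{lem:unavoidable}
For every $N\ge3$, every sufficiently large 3-connected graph $G$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $G$ contains a wheel with $N$ spokes as a minor.
\item There is a set $S$ of at least three vertices such that $G-S$ has $N$ components $K$ with $N(K)=S$.
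\end{enumerate}
\end{lemma}
\begin{proof}
Suppose neither holds. A \emph{$(p,n)$-system} consists of a set $S$ of $p$ vertices and $n$ disjoint connected subsets of $G-S$, called \emph{pieces}, each adjacent to every vertex of $S$. Theorem~\ref{thm:oot} gives a $(3,n)$-system with $n$ as large as we wish. An $(N,N+1)$-system gives a $K_{N,N+1}$ minor, and hence (a). It therefore suffices to show that, for all $p\ge3$ and $n'$, a $(p,n)$-system with $n$ large enough gives a $(p+1,n')$-system.

Since (b) fails, some component of $G-S$ contains at least $n/N$ pieces. Choose a rooted spanning tree $T$ of this component in which each of these pieces induces a subtree. If, for some $v$, there are $n'$ components of $T-v$ that each contain a piece, then they form a $(p+1,n')$-system with $S\cup\{v\}$. Suppose there is no such $v$.

Let $T_v$ be the subtree consisting of $v$ and its descendants, and let $\varphi(v)$ be the number of pieces contained in $T_v$. Walk from the root to a leaf, always moving from $v$ to a child $v'$ with $\varphi(v')$ largest. Then $\varphi(v)\le 1+n'\varphi(v')$, and $\varphi\le1$ at the leaf. So for large $n$ the walk contains vertices $v_0,\ldots,v_N$ with $\varphi(v_{j-1})\ge\varphi(v_j)+2$ for each $j$. At most one piece contains $v_j$, so each of the $N$ trees $T_{v_{j-1}}-T_{v_j}$ contains a piece. Contracting these trees gives a path on $N$ vertices, all adjacent to every vertex of $S$. With two vertices of $S$, this gives (a), a contradiction.
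\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We begin with the inequality for two chains. For plane graphs it is suggested by Schnyder woods~\cite{Felsner}, where the ears belonging to different colours have no inner edge in common. The proof below uses no embedding.

A vertex $a$ of an admissible set $X$ is an \emph{anchor} of $X$ if it has at least two neighbours outside $X$, or if it is the only neighbour in $X$ of some vertex outside $X$.

\begin{lemma}\label{lem:two}
Let $X$ be admissible and 2-connected. There are distinct vertices $a,b\in X$, a chain from $a$ to $X$ and a chain from $b$ to $X$, whose sizes add up to at least $|X|+1$. Moreover, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We may take for $a$ any given anchor of $X$, and then for $b$ any other given anchor.
\item If the given $a$ has at least two neighbours outside $X$, the sum is at least $|X|+2$.
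\item If the given $a$ and $b$ both have at least two neighbours outside $X$, the sum is at least $|X|+3$, and the two chains contain $X-b$ and $X-a$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=G-X$. Within this proof, an anchor of a subset $C\subseteq X$ means a vertex of $C$ that has at least two neighbours in $H$, or is the only neighbour in $C$ of some vertex of $H$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{There are admissible sets $X=C_0\supsetneq C_1\supsetneq\cdots\supsetneq C_t=\{a\}$ with the following properties, where $Y_i=X-C_i$. Each $P_i=C_{i-1}-C_i$ is an induced path $p_1\cdots p_r$, all of whose vertices have neighbours in $C_i$. The vertex $p_1$ has a neighbour $u\notin C_{i-1}$, with $u\in Y_{i-1}$ if $i\ge2$. If $r\ge2$, then the edges between $P_i$ and $G-C_{i-1}$ are $p_1u$ and the edges from $p_r$ to a nonempty set $L\not\ni u$, where $L\subseteq V(H)$ or $|L|=1$.}

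We construct the sets in order. As soon as one of them has an anchor, we fix such an anchor $a$, using the given one if there is one. Until then, $a$ denotes an arbitrary vertex of the current set.

If $b$ is given and has at least two neighbours in $H$, put $C_1=X-b$. Otherwise choose $u\in V(H)$ with a neighbour in $X-a$. If $b$ is given, choose $u$ so that $b$ is its only neighbour in $X$. Let $C_1\ni a$ be a maximal admissible subset of $X$ such that $u$ has a neighbour in $X-C_1$, and apply Lemma~\ref{lem:ear}. Since $X$ has no cut vertex, $F=\varnothing$. We put $b=p_1$, which agrees with the given $b$ if there is one.

Now let $i\ge2$ and $|C_{i-1}|\ge2$. Since $X-a$ is connected, $Y_{i-1}$ has a neighbour in $C_{i-1}-a$. Let $C_i\ni a$ be a maximal admissible subset of $C_{i-1}$ such that some $u\in Y_{i-1}$ has a neighbour in $C_{i-1}-C_i$, and apply Lemma~\ref{lem:ear}. If $F\ne\varnothing$, then $F$ has a neighbour in $Y_{i-1}$, because $p_r$ is not a cut vertex of $X$. Then $C_{i-1}-F$ contradicts maximality. Thus $F=\varnothing$. If $r\ge2$, $|L|\ge2$ and $L\not\subseteq V(H)$, then $C_{i-1}-p_r$ contradicts maximality. This proves (1). Note that $Y_i$ is connected for every $i\ge1$.

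\item \emph{The vertex $a$ has a neighbour $h\in V(H)$. Let $\ell$ be the largest index such that $C_\ell$ has at least two neighbours in $H$. If $\ell<t$, then $a$ is the only neighbour of $h$ in $C_\ell$.}

By (1), no vertex of $H$ has two neighbours in the same $P_i$. So if $C_{i-1}$ has no anchor, then every vertex of $H$ with a neighbour in $C_{i-1}$ has one in $C_i$. Since $|N(X)|\ge2$, it follows that some set $C_j$ has an anchor, and that the first such set has at least two neighbours in $H$. Thus $a$ is an anchor of $C_j$ for some $j\le\ell$. If $\ell<t$, then $h$ is the only neighbour of $a$ in $H$, and (2) follows.
\end{enumerate}

For $1\le i\le t$, let $G_i=G/C_i$, with contracted vertex $c_i$. This graph is 3-connected, and $G_t=G$. Call $U\subseteq Y_i$ \emph{$i$-good} if $b\in U$ and $U$ is admissible in $G_i$. In this case $G_i-U$ is 2-connected, since it contains $H$ and $c_i$. We construct by induction a maximal nested family $\Ucal_i$ of $i$-good sets such that
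\begin{equation}\label{eq:count}
|\Ucal_i|\ge\sum_{j=1}^{i}\bigl(|P_j|-1\bigr),
\end{equation}
and such that the largest member of $\Ucal_i$ contains $Y_{\min\{i,\ell\}}$. The smallest member of a maximal family is $\{b\}$. For $i\le\ell$ the set $Y_i$ is $i$-good, so it is the largest member. For $i>\ell$ it suffices that the largest member contains the largest member of the preceding family, if there is one.

Let $P_1=p_1\cdots p_r$. The graph $G_1-p_1$ is 2-connected. For $2\le j<r$, the vertex $p_j$ has only the two adjacent neighbours $c_1,p_{j+1}$ in $G_1-\{p_1,\ldots,p_{j-1}\}$, so its deletion preserves 2-connectedness. Thus the sets $\{p_1,\ldots,p_j\}$ with $1\le j<r$ are 1-good, and we extend them to $\Ucal_1$.

Suppose that $\Ucal_i$ has been constructed and $i<t$. Write $P=P_{i+1}=p_1\cdots p_r$. If $r\ge2$, take $u$ and $L$ from (1) and choose $v\in L$. Both $u$ and $v$ are adjacent to $c_i$ in $G_i$.

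\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,start=3]
\item \emph{If $r\ge2$, then some member of $\Ucal_i$ contains $u$ or $v$, and the smallest such member contains only one of them.}

Let $U$ be the largest member. If $U=Y_i$, then $u\in U$. Otherwise $i>\ell$. The set $X_i=Y_i\cup\{c_i\}$ is admissible in $G_i$. It has no cut vertex, since $X$ is 2-connected and $Y_i$ is connected. By (2) and $Y_\ell\subseteq U$, the only neighbour of $h$ in $X_i-U$ is $c_i$. Hence $U$ is a maximal admissible subset of $X_i$ for which $h$ has a neighbour in $X_i-U$. Apply Lemma~\ref{lem:ear} in $G_i$. Here $F$ is empty, so $X_i-U$ is a path starting at $c_i$. It has at least two vertices, and therefore $c_i$ has exactly one neighbour outside $U$ other than $h$. By (2), $h$ has no neighbour in $P$, so $h\notin\{u,v\}$. Thus $U$ contains $u$ or $v$.

By Corollary~\ref{cor:step} in $G_i$, the difference of two consecutive members contains at most one neighbour of $c_i$. The same is true of the first member $\{b\}$. This proves (3).

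\item \emph{There is a nested family of $|\Ucal_i|+r-1$ sets that are $(i+1)$-good, the largest of which contains every member of $\Ucal_i$. If $P$ has a neighbour in $H$, then none of these sets contains $p_r$.}

If $r=1$, add $p_1$ to each $U\in\Ucal_i$ that contains all neighbours of $p_1$ outside $C_i$, and leave the other members unchanged.

Let $r\ge2$, and let $U_0$ be the smallest member given by (3). If $v\in U_0$, then $L=\{v\}$, and we may reverse $P$ and exchange $u$ and $v$. So assume $u\in U_0$. Leave the members smaller than $U_0$ unchanged. Replace $U_0$ by the $r$ sets
\[
U_0\cup\{p_1,\ldots,p_j\},\qquad 0\le j<r.
\]
Replace each larger member $U$ by $U\cup(P-p_r)$ if $v\notin U$, and by $U\cup P$ if $v\in U$.

In both cases the new sets are connected and nested, and they have the stated properties apart from goodness, which we now check. Let $U'$ be a new set obtained from $U$. Put $M=G_{i+1}-U'$ and $J=\{c_{i+1}\}\cup(P-U')$. The vertices of $P\cap U'$ have no neighbour outside $C_i\cup U$ in $G$, so $M/J=G_i-U$. This graph is 2-connected. Hence no vertex outside $J$ is a cut vertex of $M$, and $M-J$ is connected. The vertex $c_{i+1}$ is adjacent to $h$ and to all of $P-U'$. If $P-U'$ is nonempty, then it is a path containing $p_r$, and $p_r$ has a neighbour in $M-J$. So no vertex of $J$ is a cut vertex either, and $U'$ is $(i+1)$-good.
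\end{enumerate}

Extend the family in (4) to $\Ucal_{i+1}$. This completes the induction.

The sets $C_t,\ldots,C_0$ form a chain from $a$ to $X$ of size $t+1$. The family $\Ucal_t\cup\{X\}$ is a chain from $b$ to $X$. Since $\sum_j|P_j|=|X|-1$, its size is at least $|X|-t$ by \eqref{eq:count}. This proves the first assertion and (i).

If $a$ has at least two neighbours in $H$, then $\ell=t$, so $Y_i\in\Ucal_i$ for every $i$. Whenever $P_i$ has a neighbour in $H$, the set $Y_i$ is added during the extension to a maximal family, which improves \eqref{eq:count} by one. This happens for $i=1$, proving (ii). In (iii) we have $P_1=\{b\}$. The set $X-\{a,b\}$ has a neighbour in $H$ by 3-connectivity, so the improvement happens a second time. Finally, $C_1=X-b$ and $Y_t=X-a$.
\end{proof}

Lemma~\ref{lem:two} does not say how the orders in the two chains are distributed. The tree of blocks supplies this information.

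\begin{lemma}\label{lem:half}
Let $X$ be a string and let $0\le m\le|X|$. Then at least $m/2$ of the integers $1,\ldots,m$ are orders of admissible subsets of $X$.
\end{lemma}
\begin{proof}
Choose a counterexample with $m$ smallest, and subject to this with $n=|X|$ smallest. No admissible subset of $X$ has order $m$, since otherwise the statement for $m-1$ would imply the statement for $m$. In particular $2\le m<n$. Every string properly contained in $X$ has fewer than $m$ vertices.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{$X$ is 2-connected.}

Suppose $X$ has blocks $D_1,\ldots,D_q$ with $q\ge2$, and let $v_j$ be the common vertex of $D_j$ and $D_{j+1}$. A neighbour of $v_j$ in one of these two blocks has no further neighbour in the other. So $v_j$ is an anchor of both. By Lemma~\ref{lem:two}, each $D_j$ has two chains of total size at least $|D_j|+1$, where the first starts at $v_{j-1}$ if $j>1$, and the second starts at $v_j$ if $j<q$. If $D_j$ is an edge, this is immediate.

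For every $j$ and every member $W$ of the first chain to $D_j$, take the set $D_1\cup\cdots\cup D_{j-1}\cup W$. By Lemma~\ref{lem:basic}(iv), these sets form a chain to $X$. In the opposite direction, the second chains give another chain to $X$. Let $A$ and $B$ be the sets of orders in these two chains. Then
\[
|A|+|B|\ge\sum_{j=1}^q\bigl(|D_j|+1\bigr)-2(q-1)=n+1.
\]

The strings $D_1\cup\cdots\cup D_{q-1}$ and $D_2\cup\cdots\cup D_q$ have fewer than $m$ vertices. Thus a member of the first chain of order $\alpha\ge m$ omits only vertices of $D_q-v_{q-1}$, and a member of the second chain of order $\beta\ge m$ omits only vertices of $D_1-v_1$. Their intersection is connected, so it is an admissible set of order $\alpha+\beta-n$. Hence $\beta\ne n+m-\alpha$, and
\[
|A\cap[m,n]|+|B\cap[m,n]|\le n-m+1.
\]
It follows that $A$ or $B$ has at least $m/2$ elements below $m$, a contradiction.

\item \emph{There is an admissible set $Z\subsetneq X$ with $|Z|>m$ that has a chain of size at least $(|Z|+1)/2$.}

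Take a largest chain to $X$, and let $Z$ be its last member but one. If some vertex of $X$ has two neighbours outside $X$, then Lemma~\ref{lem:two}(ii) shows that the chain to $Z$ has size at least $n/2$. Otherwise it has size at least $(n-1)/2$, and $|Z|\le n-2$ because $G-Z$ is 2-connected. In both cases the size is at least $(|Z|+1)/2$ and at least $m/2$. The latter bound implies $|Z|>m$, since $X$ is a counterexample.
\end{enumerate}

Choose $Z$ as in (2) with $|Z|$ smallest. Fix a chain from a vertex $a$ to $Z$ of size $s\ge(|Z|+1)/2$. A \emph{branch at $x$} is a component of $Z-x$ that does not contain $a$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,start=3]
\item \emph{There are an admissible set $Z^*\subseteq Z$ of order $m+w$, where $w\ge1$, and two disjoint nonadjacent branches $K_1,K_2\subseteq Z^*$ with $|K_1|,|K_2|>w$.}

For $x\ne a$, let $S_x$ be the union of the blocks of $Z$ that contain an edge of an $a$--$x$ path, and let $S_a=\{a\}$. Each $S_x$ is a string, so $|S_x|<m$. Call a branch $K$ at $x$ \emph{heavy} if $|S_x\cup K|\ge m$.

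If no branch is heavy, put $S=\{a\}$ and consider all components of $Z-a$. Otherwise take a smallest heavy branch $K$, say at $x$. Let $D$ be the block containing the edges between $x$ and $K$, put $S=S_x\cup D$, and consider all components of $K-D$. Each of them is a branch at some $y\in D-x$, and $S_y=S$.

In either case we have a family of branches that are components of $Z-S$. Together with $S$, the whole family has at least $m$ vertices, but no single member does. Take a minimal subfamily whose union $Z^*$ with $S$ has at least $m$ vertices. It has at least two members $K_1,K_2$. The set $Z^*$ is admissible by Lemma~\ref{lem:basic}(iii), so $w=|Z^*|-m\ge1$. Minimality gives $|K_1|,|K_2|>w$.

\item \emph{One of the two branches can be shortened to contradict the choice of $Z$.}

Let $W$ be a member of the chain and let $i\in\{1,2\}$. Then $Z-(K_i-W)$ is admissible. If $W\cap K_i=\varnothing$, this is Lemma~\ref{lem:basic}(iii). Otherwise $W$ contains the unique neighbour of $K_i$ in $Z$, and Lemma~\ref{lem:basic}(iv) applies. Let $R_i$ be the set of all the numbers $|K_i-W|$. It contains $0$ and $|K_i|$.

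For any two members $W,W'$, the set $Z^*-(K_1-W)-(K_2-W')$ is connected, and hence admissible by Lemma~\ref{lem:basic}(ii). Its order is not $m$, so $w\notin R_1+R_2$. By symmetry we may therefore assume
\[
j:=|R_1\cap[0,w]|\le (w+1)/2.
\]

Form a new chain to $Z$ by listing first the distinct sets $W-K_1$, and then the distinct sets $Z-(K_1-W)$. The former are admissible by Lemma~\ref{lem:basic}(ii). Every step of the old chain enlarges $W-K_1$ or $W\cap K_1$, so the new chain has size at least $s$. Since $|K_1|>w$, exactly $j$ of its members omit at most $w$ vertices of $Z$. Deleting them leaves a chain to a set $Z'$ with $|Z'|\le|Z|-w-1$. Its size is at least
\[
s-j\ge\frac{|Z|-w}{2}\ge\max\Bigl\{\frac m2,\ \frac{|Z'|+1}{2}\Bigr\}.
\]
If $|Z'|\le m$, then $X$ is not a counterexample. If $|Z'|>m$, then $Z$ is not smallest.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
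The case $G=K_4$ is trivial. Otherwise Tutte's theorem gives an edge $xy$ such that $X=G-\{x,y\}$ is 2-connected. Then $X$ is a string, and its admissible subsets of order at most $|G|-3$ are contractible. Apply Lemma~\ref{lem:half}.
\end{proof}

The following is the pigeonhole argument familiar from Schnirelmann density.

\begin{corollary}\label{cor:sum}
Let $K$ and $K'$ be admissible sets, each containing a path on $d$ vertices. Then there are sets $U\subseteq K$ and $U'\subseteq K'$, each admissible or empty, with $|U|+|U'|=d$.
\end{corollary}
\begin{proof}
Each of $K,K'$ contains a string of order at least $d$. By Lemma~\ref{lem:half}, each of $|U|$ and $d-|U'|$ can take at least $d/2+1$ of the $d+1$ values $0,\ldots,d$. So they can take a common value.
\end{proof}

We turn to Theorem~\ref{thm:main}. Call $W$ a \emph{solution} if $|W|=k$, $G-W$ is 2-connected, and $W$ has at most three components. For the next two lemmas we assume that $G$ has no contractible set of order $k$. In particular $k\ge2$.

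Let $X$ be contractible with $|X|\ge k$, and let $a\in X$. A maximal chain from $a$ to $X$ has consecutive members $W\subsetneq W'$ with $|W|<k<|W'|$. We call $(W,W')$ a \emph{jump} in $X$ from $a$, and $d=k-|W|$ its \emph{deficit}. By Corollary~\ref{cor:step}, $W'-W$ is a path on more than $d$ vertices, each of which has a neighbour in $W$ and exactly two neighbours outside $W$.

\begin{lemma}\label{lem:components}
If Lemma~\ref{lem:unavoidable}\textup{(b)} holds with $N\ge 2k^2+5$, then $G$ has a solution.
\end{lemma}
\begin{proof}
Reserve three of the $N$ components and call the others \emph{spare}. Deleting any family of spare components leaves a 3-connected graph. Indeed, after two more vertices are deleted, some reserved component is intact and joins the remaining vertices of $S$, and every other remaining vertex still has a path to $S$.

Suppose three spare components $K_1,K_2,K_3$ have at least $k$ vertices each. They are the components of the complement of a 3-connected subgraph, so they are contractible. Choose a jump $(W_i,W_i')$ in each $K_i$, with deficit $d_i$, and assume $d_1\le d_2,d_3$. Corollary~\ref{cor:sum} gives $U_2\subseteq K_2$ and $U_3\subseteq K_3$ with $|U_2|+|U_3|=d_1$. By Lemma~\ref{lem:basic}(i), $W_1\cup U_2\cup U_3$ is a solution.

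We may therefore assume that $2k^2$ spare components have fewer than $k$ vertices. Let $K$ be one of them, and fix distinct $a,b\in S$. Obtain $G_K$ from $G[K\cup S]$ by adding two new vertices and turning these two vertices together with $S$ into a clique. Every vertex of $K$ has a 3-fan to $S$, so $G_K$ is 3-connected. The set $K\cup\{a,b\}$ is admissible in $G_K$. So is its block $D$ containing the edge $ab$, which is 2-connected. Put $g=|D|-2$, so that $1\le g<k$.

Apply Lemma~\ref{lem:two}(iii) to $D$ in $G_K$, and discard the last two members of each chain. At least $g+1$ members remain. Thus for some $z\in\{a,b\}$, the sets $U\subseteq K$ for which $U\cup\{z\}$ is admissible in $G_K$ realize at least $(g+1)/2$ of the orders $0,\ldots,g-1$. They also realize the order $g$, by taking $U=D\cap K$.

There are at most $2(k-1)$ possibilities for $(z,g)$, so some $k+1$ components give the same pair. By the pigeonhole principle modulo $g$, the first two of them contain such sets of orders $\alpha,\beta\le g-1$ with $\alpha+\beta\equiv k-1\pmod g$. Since $\alpha+\beta<k-1+g$, we have $\alpha+\beta\le k-1$. Take sets of order $g$ in $(k-1-\alpha-\beta)/g$ further components. Together with $z$, the chosen sets form a connected set $W$ of order $k$.

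Deleting $z$ and all the components used leaves a 2-connected subgraph of $G$ containing $S-z$. If $U$ is the set chosen in $K$, then every vertex of $K-U$ has a 2-fan to $S-z$ in $G_K-U-z$. This fan lies in $G-W$. Hence $G-W$ is 2-connected, and $W$ is a solution.
\end{proof}

For the wheel we use the following observation. Let $I$ be a nonempty connected set, let $J$ be a 2-connected block of $G-I$, and let $X=G-V(J)$. Every component of $X-I$ has at most one neighbour in $J$, and therefore has a neighbour in $I$. So $X$ is contractible.

\begin{lemma}\label{lem:wheel}
If Lemma~\ref{lem:unavoidable}\textup{(a)} holds with $N\ge(12k+15)(k+2)$, then $G$ has a solution.
\end{lemma}
\begin{proof}
Choose a cycle $C$ through the branch sets of the rim. The component $B$ of $G-V(C)$ containing the branch set of the hub has at least $N$ neighbours on $C$. Put $q=12k+15$. Choose $q$ disjoint subpaths of $C$, with ends $s_i,t_i\in N(B)$ and interiors $I_i$ of order at least $k$. Let $R_i$ be an $s_i$--$t_i$ path with nonempty interior in $B$. Let $X_i$ be the complement in $G$ of the block of $G-I_i$ that contains the cycle $(C-I_i)\cup R_i$. Then $X_i$ is contractible and $X_i\cap V(C)=I_i$.

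\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{A path that avoids $I_i$ and has both ends outside $X_i$ avoids $X_i$. The sets $X_1,\ldots,X_q$ are pairwise disjoint.}

Every component of $X_i-I_i$ has at most one neighbour outside $X_i$. This gives the first assertion. It also shows that a 3-fan from a vertex of $X_i-I_i$ to $C$ has at least two ends in $I_i$. For a given fan this can hold for only one $i$.
\end{enumerate}

Let $a_i$ be the end of $I_i$ next to $s_i$. Choose a jump $(W_i,W_i')$ in $X_i$ from $a_i$, with deficit $d_i$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,start=2]
\item \emph{There are a path $I_i'$ in $X_i$ with the same ends as $I_i$, and a contractible set $K_i\subseteq X_i-I_i'$, such that $K_i$ contains a path on $d_i$ vertices and $|N(K_i)|\le k+1$.}

Write $W_i'-W_i=p_1\cdots p_r$. Traverse $I_i$ from $a_i$, and let $y$ be its last vertex in $W_i'$. Since $y$ has a neighbour outside $W_i'$, it is not an inner vertex of $p_1\cdots p_r$. We may thus assume $y\in W_i\cup\{p_r\}$. Obtain $I_i'$ from $I_i$ by replacing the part from $a_i$ to $y$ by a path in $W_i\cup\{y\}$. Let $C_i$ be the cycle obtained from $C$ by replacing $I_i$ by $I_i'$.

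Since $d_i<r$, the path $Q=p_1\cdots p_{d_i}$ avoids the 2-connected graph $(G-W_i')\cup C_i$. Let $K_i$ be the complement in $G$ of the block of $G-Q$ containing this graph. Then $K_i$ is contractible and $Q\subseteq K_i\subseteq X_i-I_i'$. Every component of $K_i-Q$ contains a neighbour of $Q$ and has at most one neighbour outside $K_i$. Therefore
\[
|N(K_i)|\le|N(Q)|\le|W_i|+2\le k+1.
\]
\end{enumerate}

For each vertex of $N(K_i)$ not on $C_i$, choose a 2-fan from it to $C_i$ in the 2-connected graph $G-K_i$. Let $F_i$ be the union of $N(K_i)$ and these fans.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,start=3]
\item \emph{There are three indices such that $F_i$ avoids $X_j$ whenever $i$ and $j$ are distinct among them.}

For $j\ne i$ the cycle $C_i$ contains $I_j$. So by (1), a path of one of the fans in $F_i$ meets $X_j$ only if it has an end in $X_j$. Hence $F_i$ meets at most $3(k+1)$ of the sets $X_j$ with $j\ne i$. Join $i$ and $j$ if $F_i$ meets $X_j$ or $F_j$ meets $X_i$. Every subgraph of the resulting graph has average degree at most $6k+6$, so it is $(6k+7)$-colourable. Since $q>2(6k+7)$, some colour class has three members.

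\item \emph{These three indices give a solution.}

Call them $1,2,3$, with $d_1\le d_2,d_3$. The path $R_1$ avoids $X_1$ by definition, and it avoids $X_2$ and $X_3$ by (1). So replacing $I_1,I_2,I_3$ in $C$ by the interior of $R_1$ and by $I_2',I_3'$, respectively, gives a cycle $C'$. By (3), for $i\in\{2,3\}$ every vertex of $F_i$ on $C_i$ lies on $C'$. Each of the fans is therefore a path with distinct ends on $C'$, and
\[
H=C'\cup F_2\cup F_3
\]
is 2-connected.

The graph $H$ avoids $X_1$, $K_2$ and $K_3$, and it contains $N(K_2)$ and $N(K_3)$. Thus $K_2$ and $K_3$ are components of $G-V(H)$, and $W_1$ lies in a third component. Corollary~\ref{cor:sum} gives $U_2\subseteq K_2$ and $U_3\subseteq K_3$ with $|U_2|+|U_3|=d_1$. By Lemma~\ref{lem:basic}(i), $W_1\cup U_2\cup U_3$ is a solution.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(k)$ be large enough for Lemma~\ref{lem:unavoidable} with $N=(12k+15)(k+2)$. A contractible set of order $k$ is a solution, so assume that there is none. Then Lemma~\ref{lem:wheel} gives a solution in alternative (a), and Lemma~\ref{lem:components} gives one in alternative (b). The components of a solution are contractible by Lemma~\ref{lem:basic}(i).
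\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof gives fewer components in two situations. If $2k^2+3$ components of some $G-S$ have fewer than $k$ vertices and neighbourhood $S$, then the second part of the proof of Lemma~\ref{lem:components} gives a contractible set of order $k$. If the complement of some 2-connected subgraph has two components that contain paths on $k$ vertices, then two components suffice, by Corollary~\ref{cor:sum} and Lemma~\ref{lem:basic}(i).

The constant $1/2$ in Lemma~\ref{lem:half} is best possible. Take two disjoint paths on $r\ge2$ vertices. Join all vertices of the first to a new vertex $x$, join all vertices of the second to a new vertex $y$, and add the edge $xy$. Call this graph $X$, and join the four ends of the paths by a matching to a disjoint $K_4$. The resulting graph is 3-connected, and $X$ is a string in it. An admissible subset of $X$ that contains $x$ contains all or none of the first path, and similarly for $y$. Hence every proper admissible subset of $X$ has at most $r+2$ vertices. For $m=2r+1$, at most $(m+3)/2$ of the orders $1,\ldots,m$ occur.

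To obtain the McCuaig--Ota conjecture along these lines, one would have to attach the two correcting sets to the main set. Our argument does not achieve this. Lemma~\ref{lem:half} gives no control over which vertices its sets contain, and a path added to connect the three sets may use vertices that are needed to keep the complement 2-connected. We do not know whether three can be replaced by two in Theorem~\ref{thm:main}.

\end{document}
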